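# A short proof that minimum-turn cycle cover in grid graphs is NP-hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fekete and Krupke proved that it is NP-hard to cover a grid graph by cycles with the fewest turns. We give a short proof by reduction from Exact Cover by 3-Sets. The grid graph is a regular mesh with one extra vertex for each incidence of a set system. The analysis counts turns twice, once by rows and once by columns. The same reduction shows that the problem has no polynomial-time approximation scheme unless P = NP.

## 1. Introduction

A *grid graph* has a finite vertex set V ⊂ ℤ² and an edge between every two vertices at distance 1. A *cycle* is a closed walk of positive length, which may repeat vertices and edges. Each visit of a cycle to a vertex contributes no turn if the walk goes straight, one turn if it bends by 90°, and two turns if it reverses. A *cycle cover* is a collection of cycles that together visit every vertex. Its *cost* is its total number of turns.

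**Theorem 1** (Fekete and Krupke [4]). *It is NP-hard to find a minimum-cost cycle cover of a grid graph.*

**Previous results.** Arkin, Bender, Demaine, Fekete, Mitchell and Sethia [1] gave a 2.5-approximation for this problem. They solved it exactly in *thin* grid graphs, those with no 2×2 block of vertices, and proved NP-hardness when a single cycle is required. The complexity of the cycle cover problem became Problem 53 of The Open Problems Project [3] and was settled in [4].

The proof in [4], the only one I know of, reduces from One-in-three 3SAT and takes eight lemmas. It builds variable and clause gadgets and determines the possible turn positions in four kinds of local pieces. It then rewires an optimal cover into a normal form and traces the resulting cycles through the gadgets.

**What is new.** Sections 2–4 give a new proof of Theorem 1 whose only external ingredient is the NP-hardness of Exact Cover by 3-Sets. The graph is defined by one formula. The only local analysis concerns a vertex and its four neighbours. The lower bound applies directly to an arbitrary cover, without rewiring or tracing its cycles.

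The reduction also gives a stronger statement, which to my knowledge is new.

**Theorem 2.** *There is a constant δ > 0 such that it is NP-hard to approximate the minimum cost of a cycle cover of a grid graph within a factor 1 + δ.*

**Borrowed ideas.** The parity observation in Section 4 appears in [4]. So does the idea of a lone vertex that costs two turns and lies among corridors that are covered anyway. Forced turns at boundary vertices are used in [1]. Encoding an exact cover by parity conditions and a budget goes back to Berlekamp, McEliece and van Tilborg [2]. Everything we need from these ideas is proved below.

## 2. The construction

An instance of *Exact Cover by 3-Sets* is a family 𝒯 of three-element subsets of {1, …, 3q}. The question is whether 𝒯 contains q pairwise disjoint triples. This problem is NP-complete [5, problem SP2].

Enlarge the ground set to {1, …, 4q}. Form a family ℱ from 𝒯 by adding the singleton {e} for every element e that lies in an even number of triples. This includes the q new elements, which lie in none. Then

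> every element lies in an odd number of members of ℱ.

Write down the members of ℱ one after another, each as a list of its elements, with one blank between consecutive members. This gives a word w₁…wₘ. For every non-blank position i, call the point (4wᵢ, 2i) a *token*. It belongs to the element wᵢ and to the member of ℱ written at that position. Let s be the number of tokens.

The grid graph G has vertex set

$$V=\{(x,y)\in\mathbb Z^2:\ 0\le x\le 16q+2,\ \ 0\le y\le 2m+2,\ \ x\text{ or }y\text{ odd}\}\ \cup\ \{\text{tokens}\}.$$

Thus G consists of the tokens together with the odd rows and odd columns of a rectangle. We call these ℓ = 8q + m + 2 rows and columns *lines*. The graph is connected and can be built in polynomial time. We will show that

$$\mathcal T\text{ contains }q\text{ disjoint triples}\iff G\text{ has a cycle cover of cost at most }K:=4\ell+2s+2q. \tag{1}$$

```
12    .   .   .   .   .   .   .   .   .
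11  . . . . . . . . . . . . . . . . . . .
10    .   .   .   .   .   .   .   I * H
 9  . . . . . . . . . . . . . . . . . . .
 8    .   .   .   .   .   .   .   .   .
 7  . . . . . . . . . . . . F . . . . G .
 6    .   .   .   .   .   . * .   .   .
 5  . . . . . . . . D . . . E . . . . . .
 4    .   .   .   . * .   .   .   .   .
 3  . . . . B . . . C . . . . . . . . . .
 2    .   . * .   .   .   .   .   .   .
 1  . . . . A . . . . . . . . . . J . . .
 0    .   .   .   .   .   .   .   .   .
    0       4       8       12      16
```

*Figure 1. The whole graph for ℱ = {{1,2,3}, {4}}. Dots, letters and stars are vertices, and the stars are the tokens. The cycle with corners A, B, …, J is the ten-turn cycle of Section 3.*

The *cross* of a token consists of the token and its four neighbours. We use two geometric facts.

**(a)** *The 2ℓ ends of the lines have degree one and lie in no cross.* Indeed, every token is at distance at least 2 from the boundary of the rectangle.

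**(b)** *The crosses are pairwise disjoint, and for each token p the four points p ± (2,0), p ± (0,2) are not in V.* Adjacent letters of the word are different, so any two tokens differ by at least 4 in some coordinate. Hence the crosses are disjoint, and the four points, whose coordinates are even, are not tokens.

## 3. From an exact cover to a cycle cover

**Lemma 3.** *If 𝒯 contains q disjoint triples, then G has a cycle cover of cost K.*

*Proof.* Cover each line by walking from one end to the other and back. This costs 4ℓ and leaves only the tokens.

Match the q disjoint triples with the q new elements. Suppose that a chosen triple is written a, b, c at positions i, i+1, i+2, and that its new element z is at position j. Take the cycle whose corners are, in order,

$$(4a,2i-1),\ (4a,2i+1),\quad (4b,2i+1),\ (4b,2i+3),\quad (4c,2i+3),\ (4c,2i+5),$$

$$(4z+1,2i+5),\quad (4z+1,2j),\ (4z-1,2j),\quad (4z-1,2i-1).$$

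Four of its sides have length 2 and are centred at the tokens of positions i, i+1, i+2 and j. The other six sides run along lines. So it is a cycle of G with ten turns.

Together these q cycles visit exactly one token of each of the 4q elements. Each element e therefore has an even number of tokens left. Pair them up, and cover each pair (4e, 2i), (4e, 2j) by the rectangle with corners (4e ± 1, 2i), (4e ± 1, 2j). This costs two turns per remaining token.

The total cost is 4ℓ + 10q + 2(s − 4q) = K. ∎

## 4. From a cycle cover to an exact cover

**Lemma 4.** *If G has a cycle cover of cost at most 4ℓ + 2s + 2k, where k is a real number, then 𝒯 contains at least 4q − 3k pairwise disjoint triples.*

*Proof.* By (a), every visit to an end of a line is a reversal. These reversals account for at least 4ℓ turns. Discard them. From now on "turn" means one of the remaining turns, of which there are at most 2s + 2k.

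**Parity.** *Every row and every column contains an even number of turns.* Along a cycle, the 90° turns in a given row are exactly the changes between moving along that row and not moving along it. The cycle is closed, so their number is even. Reversals, whether discarded or not, do not affect parity. The same argument applies to columns.

**Crosses.** *Every cross contains at least two turns. If it contains exactly two, they lie at two opposite neighbours of the token.* Consider one visit to the token p, arriving from u and leaving to v. By (b), the walk cannot go straight at u or at v. If u and v are opposite, this gives a turn at each. Otherwise there are at least three turns: one each at u, p and v if u ≠ v, or two at p and one at u if u = v.

If a cross contains exactly two turns, call its token *horizontal* when they lie to its left and right, and *vertical* when they lie above and below it.

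**Bands.** The *band* of an element e is the union of the columns 4e − 1, 4e and 4e + 1. The *band* of a set S ∈ ℱ written at positions i, …, j is the union of the rows 2i − 1, …, 2j + 1.

A band with r tokens contains their r disjoint crosses, and hence at least 2r turns. Call the element or set *tight* if its band contains exactly 2r turns, and *loose* otherwise. In the tight case, all turns of the band lie in its crosses, and each of its tokens is horizontal or vertical. In the loose case, the band contains at least 2r + 2 turns, by parity.

The bands of the sets are pairwise disjoint, because of the blanks, and together contain all s tokens. The bands of the elements are also pairwise disjoint and contain all s tokens. Since there are at most 2s + 2k turns,

> at most k sets are loose, and at most k elements are loose.

Now apply parity twice more.

- *A tight set has no vertical token.* Otherwise the row just below its lowest vertical token would contain exactly one turn.
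- *A tight element e has a vertical token.* Column 4e − 1 contains one turn for each horizontal token of e, and no other turn. So e has an even number of horizontal tokens, but it has an odd number of tokens.

Hence every tight element lies in a loose set. The loose sets, of which there are at most k, therefore cover at least 4q − k elements.

List the loose sets in any order, and let μ be the number of them that contain three elements not covered earlier. These μ sets are pairwise disjoint triples of 𝒯. Every other loose set adds at most two elements. Thus 4q − k ≤ 2k + μ, that is, μ ≥ 4q − 3k. ∎

Lemma 3 and the case k = q of Lemma 4 give (1). **This proves Theorem 1.**

## 5. Two consequences

For Theorem 2 we use Petrank's gap theorem for bounded three-dimensional matching [6, Theorem 4.4], in the following form. There is a constant γ > 0 such that, for families 𝒯 of triples on 3q elements with every element in at most three triples, it is NP-hard to distinguish these two cases:

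1. 𝒯 contains q disjoint triples.
2. Every subfamily of disjoint triples has size at most (1 − γ)q.

*Proof of Theorem 2.* Apply the construction to such a family. Each original element has at most three tokens and each new element has one, so s ≤ 10q. Hence m ≤ 2s − 1 ≤ 20q − 1, which gives ℓ ≤ 29q and K ≤ 138q. Put δ = γ/208.

In case 1, Lemma 3 gives a cover of cost K. Conversely, if some cover has cost at most (1 + δ)K, then Lemma 4 applies with k = q + 69δq. It yields at least (1 − 207δ)q > (1 − γ)q disjoint triples. So in case 2 every cover costs more than (1 + δ)K, and a (1 + δ)-approximation distinguishes the two cases. ∎

In *subset cycle cover*, only a prescribed subset of the vertices has to be visited. Fekete and Krupke [4] use a separate reduction to prove this problem NP-hard in thin grid graphs. That result follows directly from Theorem 1, and Theorem 2 strengthens it.

**Corollary 5.** *Minimum-turn subset cycle cover in thin grid graphs is NP-hard, even to approximate within a factor 1 + δ.*

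*Proof.* Given a grid graph G, double all coordinates and add the midpoint of every edge. The resulting grid graph G′ is the subdivision of G. It is thin, because no vertex has two odd coordinates. Prescribe the images of the vertices of G.

A cycle cover of G scales to a subset cycle cover of G′ of the same cost. Conversely, a cycle of G′ either goes straight or reverses at each visit to a midpoint. Such a reversal can be moved one step further, to the far end of the subdivided edge, without changing the cost or losing a visited vertex. After these moves, a subset cycle cover of G′ is a scaled cycle cover of G. So the two optima are equal. ∎
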